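# Nanochannel lattice formation on nonperiodic and oblique prepatterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that the stripes formed in Langmuir-Blodgett transfer lock to a periodic prepattern parallel to the contact line. We treat arbitrary prepatterns of weak contrast analytically in the same thin film model. The main assumption is that stripe formation on a homogeneous substrate is linearly stable. We prove that the stripe positions obey a scalar phase equation, with an error that does not grow with the size of the substrate. A differential inequality then decides, up to its case of equality, which curved or nonperiodic stripe patterns can be written, and an explicit prepattern writes them. For slightly oblique prepatterns we determine the first-order Arnold tongue of every ratio $n:m$. On wide substrates a tongue first narrows with the $4/3$ power of the tilt. If the stripe frequency depends on the stripe orientation, it never closes, and its width decays as the inverse square of the tilt.

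## I. Introduction

A wettability pattern on a substrate competes with any structure that a deposited layer would form by itself. Langmuir-Blodgett transfer is a clear example. Close to the transition between its liquid-expanded and liquid-condensed phases, a monolayer condenses periodically at the meniscus and leaves regular stripes on the substrate [1,2].

Köpf, Gurevich and Friedrich [3] simulated this process for three periodic prepatterns parallel to the contact line and found synchronization of several orders. They left open what nonperiodic prepatterns can produce, and what happens if the substrate is withdrawn at an angle. Later numerical work treated a reduced Cahn-Hilliard model [4], its bifurcations [5], parallel and perpendicular prepatterns [6,7], and a modulated transfer velocity [8]. Recent rigorous work concerns slow transfer without a prepattern, where solutions become stationary [9].

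Our starting point is phase reduction, which is classical as a formal method [10,11]. It has been justified for unforced wave trains in reaction-diffusion systems [12,13]. Optimal forcing is understood for a single oscillator [14], and travelling-wave forcing with no-flux boundaries has been studied in a model oscillatory medium [15]. The present problem requires a reduction for a quasilinear system, under a forcing that is arbitrary in both directions, over unlimited times.

We prove such a reduction (Theorem 1) and use it to answer both questions of Ref. [3] at weak contrast. Theorem 2 characterizes the patterns that can be written. Theorems 3 and 4 give the Arnold tongues of oblique prepatterns. All statements about the thin film model rest on the stability assumption (A) below, which is supported by the simulations of Refs. [2,3] and is not proved here.

## II. Governing equations

### A. Thin film flow

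In the model of Ref. [3], the film height $H$ and the surfactant density $\Gamma$ obey

$$
\begin{aligned}
\partial_TH&=-\nabla\cdot\Big\{\tfrac{H^3}{3}\nabla\bar P+\tfrac{H^2}{2}\mathbf m-V\mathbf e_XH\Big\}+\mathrm{Ev}\,(\bar P+\mu_{\rm v}),\\
\partial_T\Gamma&=-\nabla\cdot\Big\{\tfrac{\Gamma H^2}{2}\nabla\bar P+\Gamma H\,\mathbf m-V\mathbf e_X\Gamma\Big\},
\end{aligned}\tag{1}
$$

with

$$
\bar P=(1-\epsilon^2P_{\rm hom})\nabla^2H-MA(H^{-3}-H^{-6}),\qquad \mathbf m=-\nabla P_{\rm hom}+\epsilon^{-2}\Gamma\nabla\nabla^2\Gamma .
$$

Here $V$ is the transfer velocity and $A$ the Hamaker constant, while Ev and $\mu_{\rm v}$ describe evaporation. The lateral pressure $P_{\rm hom}$ is smooth in $H,\Gamma$ and at most affine in $M$. The prepattern enters through $M=1+\rho\,\xi(S,Y)$, where $S=X+VT$ is the coordinate fixed to the substrate.

We take $0\le X\le L$ and $Y\in\mathbb R$. The field $u=(H,\Gamma)$ satisfies $u_X=u_{XX}=0$ at $X=0$, and $u=u_L$, $u_{XX}=0$ at $X=L$. Equation (1) has the form

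$$
u_T=\mathcal N(u)+\rho\sum_{i+j\le2}g_{ij}(u)\,\partial_X^i\partial_Y^j\xi ,\tag{2}
$$

with local expressions $\mathcal N,g_{ij}$ containing at most four derivatives. By reflection symmetry in $Y$, the $g_{i1}$ vanish when $u$ is independent of $Y$. The reduced model of Refs. [4,6] has the same structure, and our proofs apply to it as well.

### B. Choice of scales

A prepattern is *admissible* if $0\le\xi\le1$, its derivatives up to third order are bounded by a fixed $R$, and $\xi=0$ for $S\le L$. The transfer thus begins on a homogeneous part of the substrate. We set

$$
y=\sqrt\rho\,Y,\qquad t=\rho T,\qquad \ell=\rho^{-1/6},\qquad \Lambda=\ln(1/\rho).
$$

Fix a smooth probability density $\eta$ on $[-1,1]\times[0,1]$ that is even in its first argument and vanishes near the boundary. An overline on a function of $(Y,T)$ denotes convolution with $\ell^{-3}\eta(Y/\ell,T/\ell^2)$. This averages over many stripes, in a window that is small on the scales $y,t$. Further, $(a,b)=\int_0^La\cdot b\,dX$, and $\langle\cdot\rangle$ is the mean over a period.

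## III. Transfer onto weakly prepatterned substrates

### A. Methods

The leading part of (1) is $-\mathsf A\nabla^4u$, where

$$
\mathsf A=\begin{pmatrix}H^3/3&\Gamma H^2/2\\ \Gamma H^2/2&\Gamma^2H\end{pmatrix}\begin{pmatrix}1-\epsilon^2P_{\rm hom}&0\\0&\epsilon^{-2}\end{pmatrix}.
$$

If $H$, $\Gamma$ and $1-\epsilon^2P_{\rm hom}$ are positive, both factors are positive definite, so $\mathsf A$ is diagonalizable with positive eigenvalues. The complementing condition at the boundaries then reduces to the scalar one. For two modes with decay rates $\kappa_{1,2}$, $\operatorname{Re}\kappa_{1,2}>0$, the boundary determinants divided by $\kappa_2-\kappa_1$ are $\pm\kappa_1\kappa_2$ and $\pm(\kappa_1+\kappa_2)$. Neither vanishes. Two standard results therefore hold for the linearized problems on bounded time intervals, with $0<\alpha<1$ fixed.

**(S)** The parabolic $C^{4+\alpha}$ norm of a solution is controlled by the $C^{4+\alpha}$ norm of its initial value and the parabolic $C^\alpha$ norm of the source [16]. On the second half of the interval, the initial norm may be replaced by the supremum of the solution. The nonlinear solution continues as long as its $C^{4+\alpha}$ norm is bounded and the three quantities above stay away from zero.

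**(G)** The spatial derivatives of order $j\le2$ of the Green matrix are bounded by $CT^{-(2+j)/4}\exp(-c\,d^{4/3}T^{-1/3})$ at distance $d$ and time lag $T$ [17].

### B. Homogeneous substrates

Stripes parallel to the contact line correspond to a solution $U(X,\omega T)$ that is $2\pi$-periodic in its second argument $\vartheta$. Let $T_0=2\pi/\omega$ and $k_0=\omega/V$, and let a prime denote $\partial_\vartheta$. The linearization about $U$ is $\mathcal L_0+\mathcal L_1\partial_Y^2+\mathcal L_2\partial_Y^4$. Write $\mathcal M(k)$ for its period map on perturbations proportional to $e^{ikY}$.

**Assumption (A).** A smooth nonstationary solution $U$ exists, with $H$, $\Gamma$ and $1-\epsilon^2P_{\rm hom}$ positive. For real $k$, the spectrum of $\mathcal M(k)$ lies inside the unit circle, except for the algebraically simple multiplier $1$ at $k=0$. This multiplier continues as $\exp[-T_0(Dk^2+O(k^4))]$ with $D>0$.

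This is the regime in which Ref. [3] observes persistent parallel stripes, beginning at $V\approx0.47$.

Let $z(X,\vartheta)$ be the periodic adjoint solution with $(z,U')=1$. For every $v$ obeying the homogeneous boundary conditions,

$$
\omega(z',v)+(z,\mathcal L_0v)=0.\tag{3}
$$

For a $Y$-dependent phase we have

$$
\mathcal N(U(X,\vartheta(Y)))=\omega U'+A_1\vartheta_{YY}+A_2\vartheta_Y^2+\dots,
$$

where $A_1=\mathcal L_1U'$ and each omitted term contains four $Y$-derivatives. First-order perturbation theory gives $D=\langle(z,A_1)\rangle$. We define

$$
\lambda=\langle(z,A_2)\rangle,\qquad Z(\vartheta)=\sum_{i=0}^2(-k_0\partial_\vartheta)^i\int_0^L\big[z\cdot g_{i0}(U)\big](X,\vartheta-k_0X)\,dX.\tag{4}
$$

The number $\lambda$ measures how the frequency depends on the stripe orientation. The function $Z$ is the phase response to one line of the prepattern as it passes through the meniscus.

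Let $G_T(Y)$ be the heat kernel with diffusivity $D$, and let $E_T$ be the linearized evolution over time $T$, started at any constant phase.

**Lemma 1.** For integers $N\ge1$,

$$
\|E_{NT_0}v-U'\,G_{NT_0}*(z,v)\|_\infty\le C\|v\|_\infty/N .
$$

In particular, $E_T$ is bounded uniformly in $T\ge0$.

*Proof.* By (G), $\mathcal M(k)$ is compact and analytic in $k$, with norm $O((1+|k|)^{-2})$ for $|\operatorname{Im}k|\le1$. It is also even in $k$. Put $\Pi v=U'(z,v)$. For small $k$, (A) gives

$$
\mathcal M(k)^N=e^{-NT_0(Dk^2+O(k^4))}\,[\Pi+O(k^2)]+O(e^{-cN}).
$$

For the other real $k$, the norm of $\mathcal M(k)^N$ is $O(e^{-cN}(1+|k|)^{-2})$. These estimates persist in a thin complex neighborhood and may be differentiated. Hence $\Delta=\mathcal M^N-e^{-NT_0Dk^2}\Pi$ obeys

$$
\int\|\Delta\|\,dk\le CN^{-3/2},\qquad \int\|\partial_k^2\Delta\|\,dk\le CN^{-1/2}.
$$

Its inverse Fourier transform is bounded by $C\min(N^{-3/2},N^{-1/2}Y^{-2})$, whose integral is $O(1/N)$. The constants are uniform in the starting phase by compactness. ∎

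### C. Prepatterned substrates

**Theorem 1.** Assume (A) and fix $R,K$. For all sufficiently small $\rho$ and every admissible prepattern, consider the solution equal to $U(X,\omega T+\psi_0)$ for $T\le0$, with $\psi_0$ constant. There is a smooth phase $\psi$, equal to $\psi_0$ for $T\le0$, such that

$$
u=U(X,\omega T+\psi)+O(\rho^{1/2}),
$$

$$
\psi_t=D\psi_{yy}+\lambda\psi_y^2+\mathcal F(\psi,y,t)+O(\rho^{1/4}),\qquad \mathcal F(\chi,y,t)=\overline{Z(\omega T+\chi)\,\xi(VT,Y)} .\tag{5}
$$

The solution exists and these statements hold for as long as $\sup_y|\psi_y|\le K$. The errors are uniform in position, time and prepattern.

*Proof.* **Step 1: the solution stays near the stripe state.** Let $U_1$ be a periodic solution of

$$
\omega U_1'-\mathcal L_0U_1=A_1-DU'
$$

with homogeneous boundary conditions. It exists by the Fredholm alternative and the formula for $D$. Let $\tau$ be a large multiple of $T_0$, and write

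$$
u=\tilde u+r,\qquad \tilde u=U(\omega T+\phi)+\phi_{YY}\,U_1(\omega T+\phi).
$$

The auxiliary phase $\phi$ solves the heat equation and is corrected at the times $j\tau$:

$$
\phi=\psi_0+\sum_{0\le j\tau\le T}G_{T-j\tau+\sqrt\tau}*a_j,\qquad a_j=\big(z(\omega T+\phi),r\big)\big|_{T=j\tau-0}.
$$

The remainder $r$ obeys the homogeneous boundary conditions.

We show by induction that $\|r(j\tau-0)\|_{4+\alpha}\le K_1\rho$ for a suitable $K_1$, as long as $|\phi_Y|\le2K\sqrt\rho$. In this step $C$ is independent of $\tau$ and $K_1$, whereas $O$ and $o$ may depend on them.

The claim is trivial for $j=0$. Suppose it holds up to $J$, and let $J\tau\le T<(J+1)\tau$. From $\|\partial_Y^iG_T\|_{L^1}\le CT^{-i/2}$ we get

$$
|\phi_Y|\le3K\sqrt\rho,\qquad \phi_{YY}=O(\rho\Lambda),\qquad \phi_{YYY}=O(\rho),
$$

$$
|\partial_Y^i\phi|\le CK_1\rho\,\gamma(T)\quad(4\le i\le8),\qquad \gamma=\sum_{j\le J}(T-j\tau+\sqrt\tau)^{-2}.
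$$

To bound $\phi_{YY}$, restart the heat equation at $T-1/\rho$ and use the bound on $\phi_Y$ at that time. Note that $\gamma\le C/\tau$, and that the integral of $\gamma$ over the current interval is at most $\tau^{-1/2}$.

The correction at time $J\tau$ gives

$$
r(J\tau+0)=r(J\tau-0)-U'\,G_{\sqrt\tau}*a_J+r_1,\qquad |r_1|\le CK_1\rho\,\tau^{-1/2}+o(\rho).
$$

Afterwards $r_T=\mathcal N'(\tilde u)r+\mathcal E$. The source $\mathcal E$ consists of the residual of $\tilde u$, the prepattern term, and terms quadratic in $r$.

In the residual, the terms linear in $\phi_{YY}$ cancel by the choice of $U_1$. The remaining linear terms carry four or six derivatives, and the largest nonlinear term is $A_2\phi_Y^2$. By (S), the terms quadratic in $r$ can be absorbed for small $\rho$. The solution thus exists on the whole interval, with $\|r\|_{4+\alpha}=O(\rho)$ and

$$
|\mathcal E|\le CK_1\rho\,\gamma+C\rho+o(\rho).
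$$

The same bound, with $1/\tau$ in place of $\gamma$, holds for the $C^\alpha$ norm of $\mathcal E$.

Now fix $Y_0$. In $\mathcal N'(\tilde u)$, $U'$ and $z$, replace $\phi$ by the constant $\phi(Y_0,J\tau)$. This changes the source and the initial value by $O(\rho^{3/2})(1+|Y-Y_0|)$. By (G), the effect on $r$ at $Y_0$ is $o(\rho)$.

Lemma 1 applies to this frozen problem. After the time $\tau-T_0$, it maps the first two terms of $r(J\tau+0)$ to

$$
U'\,\big(G_{\tau-T_0}-G_{\tau-T_0+\sqrt\tau}\big)*a_J ,
$$

up to an error $CK_1\rho/\tau$. The difference of the kernels has $L^1$ norm at most $C\tau^{-1/2}$. Duhamel's formula and the boundedness of $E_T$ therefore give

$$
|r|\le C\,(K_1\tau^{-1/2}+\tau)\,\rho+o(\rho)
$$

during the last period of the interval, for every $Y_0$. The second form of (S) turns this into the same bound for $\|r\|_{4+\alpha}$ at the end of the interval. Choose $\tau$ with $C\tau^{-1/2}\le1/3$, then $K_1=3C\tau$, and finally $\rho$ small. This closes the induction.

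**Step 2: an identity for the phase.** The implicit function theorem gives a unique $\zeta$ near $\phi$ such that

$$
(z(\vartheta),v)=0,\qquad \vartheta=\omega T+\zeta,\qquad v=u-U(\vartheta).
$$

It is continuous in time. Both $v$ and $\zeta-\phi$ are $O(\rho\Lambda)$, together with four spatial derivatives. Differentiating the constraint yields

$$
\vartheta_T\,[1-(z',v)]=(z,u_T).
$$

Insert (2) and expand about $U(\vartheta)$. The term $(z,\mathcal L_0v)$ cancels by (3), which leaves

$$
\zeta_T=(z,A_1)\zeta_{YY}+(z,A_2)\zeta_Y^2+\rho\sum_{i,j}\big(z,g_{ij}(U)\,\partial_X^i\partial_Y^j\xi\big)+h_{YY}+O(\rho^{3/2}\Lambda).\tag{6}
$$

Here $h=(z,\mathcal L_1v+\mathcal L_2v_{YY}+\mathcal L_2U'\zeta_{YY})$. Both $h$ and $h_{YY}$ are $O(\rho\Lambda)$, so $\zeta_T=O(\rho\Lambda)$.

**Step 3: averaging.** Set $\psi=\overline\zeta$. Within one averaging window, $\zeta$ varies by $O(\rho^{1/3})$. Comparing $\zeta_Y$ with a difference quotient of step $\ell$ shows that $\zeta_Y$ varies by $O(\ell\rho\Lambda)$. Since $\eta$ is even, $\psi-\zeta=O(\ell^2\rho\Lambda)$, which gives the estimate for $u$. Also $\psi_Y-\phi_Y=o(\sqrt\rho)$, so Step 1 continues while $|\psi_y|\le K$.

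Let $c$ be a smooth periodic function of zero mean, and $c_1$ its zero-mean antiderivative. Then $c(\vartheta)=\omega^{-1}\partial_Tc_1(\vartheta)+O(\rho\Lambda)$. Three integrations by parts give

$$
\overline{c(\vartheta)}=O(\ell^{-6}+\rho\Lambda)=O(\rho\Lambda),\qquad \overline{\partial_Y^2c(\vartheta)}=O(\ell^{-2}\rho\Lambda).
$$

Write $(z,A_1)=D+c'$ with such a $c$, and use $c'\zeta_{YY}=\partial_Y^2c-c''\zeta_Y^2$. The first two terms of (6) then average to

$$
D\psi_{YY}+\lambda\psi_Y^2+O(\rho^{4/3}\Lambda).
$$

The average of $h_{YY}$ is $O(\ell^{-2}\rho\Lambda)=O(\rho^{4/3}\Lambda)$.

In the prepattern term, freeze $\zeta$ at the value of $\psi$. The terms with $j=1$ vanish, and the term with $j=2$ is removed by integration by parts in $Y$. In the others, use $\partial_X\xi=V^{-1}\partial_T\xi$, integrate by parts in $T$, and shift $T$ by $X/V$. Each operation costs $O(\rho^{4/3})$, and by (4) the result is $\rho\mathcal F$. Division by $\rho$ proves (5). ∎

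The next lemma removes the restriction on the gradient in all cases that we need.

**Lemma 2.** Let $\psi$ have bounded gradient and satisfy $|\psi_t-D\psi_{yy}-\lambda\psi_y^2|\le B$.

(i) If $|\psi(y,t-1)-\psi(y',t-1)|\le K_0(1+|y-y'|)$ for all $y,y'$, then $|\psi_y(\cdot,t)|$ is bounded in terms of $K_0$ and $B$.

(ii) If $\psi$ is periodic in $y$ and initially constant, then $\max_y\psi-\min_y\psi$ is bounded for all times in terms of $B$ and the period.

*Proof.* For $\lambda\ne0$, the function $Q=e^{\lambda\psi/D}$ obeys $|Q_t-DQ_{yy}|\le|\lambda|BQ/D$. Over unit time, it therefore stays within a fixed factor of the solution of the heat equation.

In case (i), normalize $Q(y_0,t-1)=1$. Then $Q\le Ce^{C|y-y_0|}$ and $Q(y_0,t)\ge1/C$, and Duhamel's formula bounds $Q_y(y_0,t)$. In case (ii), the periodic heat kernel at time one lies between two positive constants, which bounds $\max Q/\min Q$.

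For $\lambda=0$, apply Duhamel's formula to $\psi$ itself. In case (ii), the oscillation then contracts by a fixed factor per unit time, up to an additive $2B$. ∎

In (5) we may take $B=\max|Z|+1$, independently of $K$. The maximum principle gives $|\psi-\psi_0|\le Bt$. With a suitable $K$, Theorem 1 thus holds on any bounded interval of $t$. It holds for all times if the prepattern has a fixed period in $y$.

### D. Nonperiodic prepatterns

Suppose that the stripes are to follow the level lines of

$$
k_0S+\Phi(\sqrt\rho\,Y,\rho S/V).
$$

The target $\Phi(y,t)$ is smooth, and its derivatives of every positive order are bounded. Define

$$
b=\Phi_t-D\Phi_{yy}-\lambda\Phi_y^2,\qquad b_-=\langle\min(Z,0)\rangle,\qquad b_+=\langle\max(Z,0)\rangle .
$$

**Theorem 2.** Assume (A).

(i) Suppose admissible prepatterns with $\rho\to0$ produce phases that converge to $\Phi$ locally uniformly on an open set. Then on this set

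$$
b_-\le\Phi_t-D\Phi_{yy}-\lambda\Phi_y^2\le b_+ .\tag{7}
$$

(ii) Conversely, let $Z$ be nonconstant, and let $b$ take its values in a compact subset of $(b_-,b_+)$. Then there are $\chi_0,\kappa>0$ such that the prepattern (8) below gives, for small $\rho$,

$$
|\psi-\Phi|\le\chi_0e^{-\kappa t}+C\rho^{1/4}\qquad\text{for all }y\in\mathbb R,\ t\ge0,
$$

whenever $|\psi_0-\Phi(\cdot,0)|\le\chi_0$.

*Proof.* (i) Since $0\le\xi\le1$, we have $b_--o(1)\le\mathcal F\le b_++o(1)$. Fix $(y_0,t_0)$ in the open set. The function

$$
\psi-\Phi-(y-y_0)^4-(t-t_0)^4
$$

has local maxima that tend to this point. At these maxima, $\psi_t=\Phi_t+o(1)$, $\psi_y=\Phi_y+o(1)$ and $\psi_{yy}\le\Phi_{yy}+o(1)$. Equation (5) gives $b(y_0,t_0)\le b_+$. Local minima, with the sign of the quartic terms reversed, give the other bound.

(ii) Let $\Theta$ be a smooth step from $0$ to $1$ at the origin, let $0<\nu<1$, and set

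$$
\Xi=(1-\nu)\big[\mu\,\Theta(Z)+(1-\mu)\,\Theta(-Z)\big]+\frac\nu2\Big(1-\frac{Z'}{\max|Z'|}\Big).
$$

The mean $\langle Z\Xi\rangle$ is affine in $\mu\in[0,1]$. For a steep step and small $\nu$, its extreme values are close to $b_\pm$. We can therefore choose $\mu$ affine in $b$ so that $\langle Z\,\Xi(\cdot,b)\rangle=b$ on the range of $b$. The prepattern is

$$
\xi(S,Y)=\Xi(k_0S+\Phi,\,b),\tag{8}
$$

with $\Phi$ and $b$ evaluated at $(\sqrt\rho\,Y,\rho S/V)$. It is switched on smoothly over $L\le S\le L+1$, and it is admissible with $R$ independent of $\rho$.

Put $\chi=\psi-\Phi$ and $f(\chi,b)=\langle Z(\cdot+\chi)\,\Xi(\cdot,b)\rangle$. After an initial interval of length $O(\rho^{2/3})$ in $t$, we have $\mathcal F=f(\chi,b)+O(\rho^{1/3})$. Moreover $f(0,b)=b$. Since $Z'\Theta(\pm Z)$ has zero mean,

$$
\partial_\chi f(0,b)=-\frac{\nu\langle Z'^2\rangle}{2\max|Z'|}=:-2\kappa .
$$

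Choose $\chi_0$ so that $\partial_\chi f\le-\kappa$ for $|\chi|\le2\chi_0$. Equation (5) becomes

$$
\chi_t=D\chi_{yy}+\lambda(\psi_y+\Phi_y)\chi_y+f(\chi,b)-f(0,b)+O(\rho^{1/4}),
$$

and the maximum principle gives the stated bound. Lemma 2(i) then bounds $\psi_y$ independently of $K$. For large enough $K$, Theorem 1 therefore holds for all times. ∎

For straight stripes, the local wavenumber may follow any slowly varying profile, periodic or not, strictly between $k_0+\rho b_-/V$ and $k_0+\rho b_+/V$. The width $\langle|Z|\rangle$ of the interval $[b_-,b_+]$ matches the known limit for a single oscillator under bounded forcing [14]. Inequality (7) shows how changes of spacing, bending and tilting must share this interval.

### E. Oblique prepatterns

Consider a substrate $0\le Y\le w/\sqrt\rho$ with no-flux edges, represented as mirror lines. It carries the prepattern $\xi_0(q_xS+q_yY)$, where $\xi_0$ is smooth and $2\pi$-periodic. The corners of the mirrored lines are rounded over a fixed distance in $Y$. For coprime positive integers $n,m$, define the detuning $\delta$ and the tilt $p$ by

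$$
\frac nm\,q_x=k_0-\frac{\rho\delta}{V},\qquad \frac nm\,q_y=\sqrt\rho\,p .
$$

The angle to the contact line is $\theta\simeq\sqrt\rho\,p/k_0$. By reflection we may take $p\ge0$.

With $\chi=\psi+\delta t-py$, averaging gives $\mathcal F=f(\chi)+O(\rho^{1/3})$ after the initial interval. In terms of Fourier coefficients,

$$
f(\chi)=\sum_j Z_{jm}\,(\xi_0)_{-jn}\,e^{ijm\chi}.
$$

Up to an error $O(\rho^{1/4})$, Eq. (5) now reads

$$
\chi_t=D\chi_{yy}+\lambda(\chi_y+p)^2+\delta+f(\chi),\qquad \chi_y=-p\ \text{ at }y=0,w.\tag{9}
$$

Its steady states, with slope $s=\chi_y+p$, solve

$$
\chi_y=s-p,\qquad Ds_y=-\lambda s^2-\delta-f(\chi),\qquad s(0)=s(w)=0.\tag{10}
$$

**Theorem 3.** The values of $\delta$ for which (10) is solvable form a nonempty compact interval $[\delta_-,\delta_+]$. Assume (A), fix $\delta,p,w$, and let $\rho$ be small.

If $\delta_-<\delta<\delta_+$, the phase difference $\chi$ of the full model stays bounded for all times. The mean stripe frequency and the forcing frequency $q_xV$ then have exactly the ratio $n:m$. If $\delta\notin[\delta_-,\delta_+]$, then $\chi$ drifts at a rate in $t$ bounded away from zero.

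*Proof.* Equation (9) has a comparison principle and is invariant under $\chi\to\chi+2\pi$. Consider its solution with $\chi(\cdot,0)=-py$. By Lemma 2, the oscillation and gradient of this solution stay bounded.

Suppose it is unbounded above. Then at some time $t_1$ it exceeds its initial value by more than $2\pi$ everywhere. This remains true if $\delta$ is lowered slightly. Comparison and iteration show that every solution drifts upward linearly, even in the presence of a small bounded error.

The values of $\delta$ with upward drift thus form an open half-line, which contains all $\delta>-\min f$. Likewise, those with downward drift form an open half-line disjoint from the first. The complement is a nonempty compact interval, on which all solutions are bounded.

For $\delta$ in this interval we use a standard argument for monotone flows [18]. Take the pointwise supremum of the $\omega$-limit set of a solution. As this set is invariant, the solution starting from the supremum is nondecreasing in time. It is also bounded, so it converges to a steady state. Conversely, a steady state and its translates by multiples of $2\pi$ exclude drift.

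Finally, let $\delta_-<\delta<\delta_+$. Once the error in (9) is smaller than the distance from $\delta$ to $\delta_\pm$, a steady state for $\delta_+$ is a supersolution and one for $\delta_-$ is a subsolution. Suitable translates trap the phase of the full model forever. ∎

For $p=0$ the interval is $[-\max f,-\min f]$. This gives the leading-order boundaries of the tongues for parallel prepatterns, the case studied in Ref. [3].

### F. Wide substrates

Let $f$ be nonconstant and $p>0$. Let $F$ be the zero-mean antiderivative of $f-\langle f\rangle$, and put

$$
p_c^2=\frac2D\,(\max F-\min F),\qquad \mathcal B(\delta)=\max_{\chi_1\le\chi_2}\int_{\chi_1}^{\chi_2}[-\delta-f(\chi)]\,d\chi .
$$

On $[-\langle f\rangle,-\min f]$, the function $\mathcal B$ decreases continuously and strictly from $Dp_c^2/2$ to zero.

**Theorem 4.** The following hold as $w\to\infty$.

(a) For $p<p_c$, define $\delta_0$ by $\mathcal B(\delta_0)=Dp^2/2$. Then $|\delta_+-\delta_0|\le|\lambda|p^2+o(1)$.

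(b) If $\lambda\ne0$, then $\liminf(\delta_+-\delta_-)>0$ for every $p$. If $\lambda=0$ and $p>p_c$, then $\delta_+-\delta_-=O(1/w)$.

(c) For large $p$, the two end points of the interval are

$$
-\langle f\rangle-\frac{\lambda\langle F^2\rangle}{D^2p^2}\qquad\text{and}\qquad-\langle f\rangle-\frac{\lambda\,(\langle F^2\rangle+\max F^2)}{D^2p^2},
$$

up to errors $O(p^{-4})+O_p(1/w)$.

The analogue of (a) for $\delta_-$ follows from the symmetry $\chi(y)\to-\chi(w-y)$, which replaces $(\lambda,\delta,f)$ by $(-\lambda,-\delta,-f(-\,\cdot))$.

*Proof.* For a slope field $\Sigma(\chi,y)$ that is $2\pi$-periodic in $\chi$, set

$$
\mathcal R[\Sigma]=D(\Sigma-p)\Sigma_\chi+\lambda\Sigma^2+f .
$$

We use two criteria.

*Exclusion.* If $\Sigma(\cdot,0)\ge0\ge\Sigma(\cdot,w)$ and $\delta+\mathcal R+D\Sigma_y>0$ everywhere, then $\delta>\delta_+$.

Indeed, along a solution of (10), the difference $s-\Sigma$ starts nonpositive and has negative derivative at each of its zeros. This forces $s(w)<0$, a contradiction, and the same holds for every larger $\delta$. Reversing all inequalities gives $\delta<\delta_-$.

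*Inclusion.* If $\Sigma(\chi)<p$ is independent of $y$ and changes sign, then

$$
\delta_+\ge-\max\mathcal R-O(1/w),\qquad \delta_-\le-\min\mathcal R+O(1/w).
$$

To see this, solve $\chi_y=\Sigma(\chi)+\beta-p$ from a minimum of $\Sigma$. One revolution takes the length $\int_0^{2\pi}d\chi/(p-\Sigma-\beta)$, whose derivative in $\beta$ is positive. Some $\beta=O(1/w)$ therefore places $\chi(w)$ at a maximum of $\Sigma$. Then $s(0)<0<s(w)$, and $\chi$ is a supersolution of (9) for $\delta=-\max\mathcal R-O(1/w)$. It excludes upward drift. Exchanging the minimum and the maximum gives a subsolution and the second bound.

(a) Let $[\chi_1,\chi_2]$ be a shortest interval attaining $\mathcal B(\delta_0)$, and put $e(\chi)=-\int_{\chi_1}^\chi(\delta_0+f)$. Then $0<e\le Dp^2/2$ on $(\chi_1,\chi_2]$, and $e=e_\chi=0$ at $\chi_1$. The solution of

$$
\chi_y=-\sqrt{2e/D},\qquad \chi(0)=\chi_2,
$$

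exists for all $y\ge0$. It has $s(0)=0$, $0\le s\le p$ and $Ds_y=-\delta_0-f$. It is thus a supersolution for $\delta=\delta_0-|\lambda|p^2$, which proves the lower bound.

For the upper bound, take $\delta_1$ slightly above $\delta_0$ and let

$$
e(\chi)=\max_{\chi_1\le\chi}\int_{\chi_1}^{\chi}(-\delta_1-f).
$$

This function is periodic and Lipschitz, with $0\le e\le\mathcal B(\delta_1)<Dp^2/2$ and $e_\chi\ge-\delta_1-f$. Smoothing preserves the last inequality up to an arbitrarily small error. Set

$$
\Sigma=p-\sqrt{2\,[e(\chi)+c(y)]/D},\tag{11}
$$

where $c$ rises linearly from $Dp^2/2-\mathcal B(\delta_1)$ to $Dp^2/2$. Then $\Sigma(\cdot,0)\ge0\ge\Sigma(\cdot,w)$, $|\Sigma|\le p$ and $\Sigma_y=O(1/w)$. Also $\mathcal R=e_\chi+\lambda\Sigma^2+f$. Exclusion gives $\limsup\delta_+\le\delta_1+|\lambda|p^2$, and we let $\delta_1\to\delta_0$.

(b) First let $\lambda=0$ and $p>p_c$. Use (11) with $e=\max F-F$, so that $\mathcal R=\langle f\rangle$. Let $c$ run linearly between a small positive value and $Dp^2/2$, in either direction. Exclusion gives $\delta_\pm=-\langle f\rangle+O(1/w)$.

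Now let $\lambda\neq0$. Pose (9) with $\chi+py$ periodic in $y$, of period $2\pi/p$. The argument of Theorem 3 gives a steady state for some $\delta$.

This steady state is strictly decreasing. For large $a$ we have $\chi(\cdot+a)<\chi$. If these two solutions touched as $a$ is decreased to some positive value, they would coincide by uniqueness for the ordinary differential equation. Then $\chi$ would be periodic, which it is not. Moreover, $\chi_y$ cannot vanish, because $\chi_{yy}$ would vanish at the same point and $\chi$ would be constant.

Hence $s=\Sigma(\chi)$ for a periodic $\Sigma<p$ with $\mathcal R[\Sigma]=-\delta$. The slope $s$ has zero mean in $y$, and it is not identically zero because $f$ is nonconstant. So $\Sigma$ changes sign. The function $e=(p-\Sigma)^2/2$ is a positive periodic solution of

$$
De_\chi=-\lambda\big(p-\sqrt{2e}\big)^2-\delta-f(\chi).\tag{12}
$$

The return map of (12) has negative derivative in $\delta$. Every nearby value of $e(0)$ therefore belongs to a periodic solution for exactly one nearby $\delta$, and the associated $\Sigma$ still changes sign.

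These values of $\delta$ cannot all be equal. For $\lambda p\ne0$, the right-hand side of (12) is strictly convex or strictly concave in $e$. For three solutions $e_1<e_2<e_3$ with the same $\delta$, the function $\ln[(e_3-e_2)/(e_2-e_1)]$ is then strictly monotone, so they cannot all be periodic. Inclusion, applied to two fields with different $\delta$, proves the claim.

(c) For a bounded parameter $\sigma$, set

$$
\Sigma_\sigma=\frac{F+\sigma}{Dp}+\frac{\Sigma_3}{p^3},
$$

where $\Sigma_3$ is the zero-mean periodic solution of

$$
D\,\partial_\chi\Sigma_3=\frac{(F+\sigma)F_\chi}{D}+\frac{\lambda}{D^2}\big[(F+\sigma)^2-\langle F^2\rangle-\sigma^2\big].
$$

The right-hand side has zero mean, so $\Sigma_3$ exists. Substitution gives

$$
\mathcal R[\Sigma_\sigma]=\langle f\rangle+\frac{\lambda(\langle F^2\rangle+\sigma^2)}{D^2p^2}+O(p^{-4}).
$$

Up to margins $O(p^{-2})$, the field $\Sigma_\sigma$ changes sign for $\sigma\in(-\max F,-\min F)$ and has a fixed sign outside this interval. On its closure, $\sigma^2$ ranges from $0$ to $\max F^2$.

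Inclusion shows that the tongue reaches both stated values. For the converse, let $\sigma$ depend linearly on $y$ and cross the slightly enlarged interval, in either direction. Then $\Sigma_y=O(1/w)$, and exclusion shows that the tongue extends no further. ∎

Suppose $f$ has one minimum per minimal period, with curvature $f_2>0$. For small $d=-\min f-\delta>0$ we have $\mathcal B=\frac43d\sqrt{2d/f_2}\,[1+O(\sqrt d)]$. For $w\to\infty$ and small $p$, part (a) therefore gives

$$
\delta_+=-\min f-\Big(\frac{9D^2f_2}{128}\Big)^{1/3}p^{4/3}+O(p^2).
$$

Part (c) gives the frequency width of the tongue at larger tilt,

$$
\rho\,(\delta_+-\delta_-)\simeq\frac{|\lambda|\,\max F^2}{D^2k_0^2}\,\frac{\rho^2}{\theta^2},\tag{13}
$$

which is independent of the substrate width. The limits are taken in the order $\rho\to0$, $w\to\infty$, $p\to\infty$.

For $\lambda=0$ and sinusoidal $f$, Eq. (10) is the equation of a long Josephson junction in a magnetic field, where a critical field is familiar [19]. Parts (b) and (c) show that any $\lambda\ne0$ keeps the tongue open beyond this threshold. The comparison functions in (c) have slope $O(1/p)$, much smaller than the slope $p$ of the prepattern. This suggests a simple picture: the stripes no longer follow the prepattern lines, but an edge locks to the passing lines and entrains the rest of the meniscus as a pacemaker [10].

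## IV. Conclusions and outlook

Wherever parallel stripes are linearly stable, their response to any weak prepattern is governed by two numbers, $D$ and $\lambda$, and one periodic function $Z$. These data determine which slowly modulated stripe patterns can be written, and they give a prepattern that writes each of them. They also determine the first-order Arnold tongues of oblique prepatterns. Misalignment becomes important at angles of order $\sqrt\rho$. Beyond that scale a tongue of width (13) survives whenever $\lambda\neq0$.

We have not proved assumption (A), evaluated $D$, $\lambda$ and $Z$, or estimated how small $\rho$ must be. The theorems describe the pattern within the model domain and do not cover its later coarsening. They also leave out the orientation transition, where (A) fails, and the fine structure of tongues for which $f$ is constant. The missing coefficients require only the one-dimensional periodic solution and its adjoint, and computing them would allow a direct test of (7) and (13).
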